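\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\filt}{\mathscr F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\sB}{\mathscr B}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
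\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of convergence for the maximum of the C$\beta$E field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paquette and Zeitouni proved that the centered maximum of the logarithm of the C$\beta$E characteristic polynomial converges in law to a Gumbel variable shifted by the logarithm of a derivative martingale. We give a short, self-contained proof, for every $\beta>0$. A martingale inequality with exponent $4/3$ replaces all two-ray barrier estimates, and the linearity of the Szeg\H{o} recurrence replaces the analysis of the field near a high point. Tightness is not assumed.
\end{abstract}

\section{Introduction}

Fix $\beta>0$. In the circular $\beta$ ensemble (C$\beta$E), the angles $\omega_1,\dots,\omega_n$ have a joint density proportional to $\prod_{j<k}|e^{i\omega_j}-e^{i\omega_k}|^\beta$. Put
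\[
X_n(z)=\prod_{j=1}^n(1-e^{i\omega_j}z),\qquad M_n=\max_{|z|=1}\log|X_n(z)|,\qquad m_n=\log n-\tfrac34\log\log n .
\]
Fyodorov, Hiary and Keating \cite{FHK} conjectured a limit law for $M_n-m_n$ when $\beta=2$. For general $\beta$, Chhaibi, Madaule and Najnudel \cite{CMN} showed that $M_n-\sqrt{2/\beta}\,m_n$ is tight, and Paquette and Zeitouni \cite[Theorem 1.1]{PZ} then proved the following. This paper gives a new proof.

\begin{theorem}\label{thm:main}
There is a constant $C_\beta\in\R$ such that $M_n-\sqrt{2/\beta}\,m_n$ converges in distribution to
\[
C_\beta+G_\beta+\frac1{\sqrt{2\beta}}\log\sB_\infty .
\]
Here $\P(G_\beta\le x)=\exp(-e^{-\sqrt{2\beta}\,x})$, the variable $\sB_\infty$ is the limit in Theorem \ref{thm:B} with $\sigma=1$, and the two are independent.
\end{theorem}

\subsection{OPUC preliminaries and further results}

Let $\gamma_0,\gamma_1,\dots$ be independent and rotationally invariant, with $|\gamma_k|^2\sim\operatorname{Beta}(1,\beta(k+1)/2)$. Starting from $\Psi_0(\theta)=\theta$ and $\Phi_0^*=1$, and using the principal logarithm, set
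\begin{align}
\Psi_{k+1}(\theta)&=\Psi_k(\theta)+\theta-2\Im\log(1-\gamma_ke^{i\Psi_k(\theta)}),\label{eq:Psi}\\
\log\Phi^*_{k+1}(e^{i\theta})&=\log\Phi^*_k(e^{i\theta})+\log(1-\gamma_ke^{i\Psi_k(\theta)}).\notag
\end{align}
Thus $\Psi_k(\theta)=(k+1)\theta-2\Im\log\Phi_k^*(e^{i\theta})$. This is the Szeg\H{o} recurrence written with Pr\"ufer phases. The function $\Phi_k^*$ is a polynomial of degree at most $k$, and
\begin{equation}\label{eq:KN}
\Phi^*_{n-1}(e^{i\theta})\bigl(1-\alpha e^{i\Psi_{n-1}(\theta)}\bigr)
\end{equation}
is a polynomial in $e^{i\theta}$ of degree at most $n$. If $\alpha$ is independent and uniform on the unit circle, then \eqref{eq:KN} has the law of $X_n$. This is the theorem of Killip and Nenciu \cite{KN}, in the form given in \cite[Section 2.1]{CMN}.

For $\sigma\in\{1,\pm i\}$ let $\varphi_k(\theta)=2\Re(\sigma\log\Phi_k^*(e^{i\theta}))$. We also reprove two companion results of \cite{PZ}.

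\begin{theorem}\label{thm:B}
Almost surely,
\[
\sB_k=\frac1{2\pi}\int_0^{2\pi}e^{\sqrt{\beta/2}\,\varphi_k(\theta)-\log k}\Bigl(\sqrt2\log k-\sqrt{\beta/4}\,\varphi_k(\theta)\Bigr)_+d\theta
\]
converges to a limit $\sB_\infty\in(0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:phi}
There is $C_\beta^\sigma\in\R$ such that $\max_\theta\varphi_n(\theta)-\sqrt{8/\beta}\,m_n$ converges in distribution to $C^\sigma_\beta+2G_\beta+\sqrt{2/\beta}\log\sB_\infty$, with $G_\beta$ independent of $\sB_\infty$.
\end{theorem}

Set $s=\sqrt{2\beta}$, $S_k=\sqrt{\beta/2}\,\varphi_k$, and
\[
L_n(\theta)=S_{n-1}(\theta)+s\log|1-\alpha e^{i\Psi_{n-1}(\theta)}|-2m_n .
\]
Replacing $\gamma_k$ by $\gamma_ke^{i(k+1)\theta_0}$ preserves the law and translates $\theta$. Hence the law of the maximal modulus of \eqref{eq:KN} is the same for every $\alpha$ on the unit circle. Replacing $\gamma_k$ by $\overline{\gamma_k}$ exchanges $\sigma=i$ and $\sigma=-i$. So Theorems \ref{thm:main} and \ref{thm:phi} follow if, for each $(\sigma,\alpha)\in\{(1,1),(1,0),(i,0)\}$, there is $c\in(0,\infty)$ with
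\begin{equation}\label{eq:goal}
\P(\max L_n\le x)\longrightarrow\E\exp(-ce^{-x}\sB_\infty),\qquad x\in\R .
\end{equation}

\begin{remark}
Besides the Killip--Nenciu theorem, we use Bernstein's inequality ($\max|p'|\le k\max|p|$ on the unit circle, for a polynomial $p$ of degree at most $k$) and textbook probability. No estimate is imported from \cite{CMN} or \cite{PZ}. The paper \cite{PZ} has further results, notably a marked point process approximation of the near maxima, which we neither use nor reprove.
\end{remark}

\subsection{Related literature}

For $\beta=2$, the first two terms of $m_n$ were confirmed in \cite{ABB} and \cite{PZ18}. Lambert, Najnudel, Paquette and Zeitouni \cite{LNPZ} recently showed that $\log\sB_\infty$ is a shifted Gumbel variable. They quote Theorem \ref{thm:main} from \cite{PZ}, which is the only earlier proof that we know.

Several ideas below come from these works. The comparison with a field that has Gaussian marginals is from \cite{CMN}, and its continuous time form is from \cite{PZ}. Also from \cite{PZ} are the plan of restarting the recurrence from flat data shortly before the end, and the use of Bernstein's inequality and of monotonicity to obtain flatness. Diffusion limits of Pr\"ufer phases go back to \cite{KSt,VV}. Barriers are due to Bramson \cite{Bra}, and ours are modeled on \cite{BDZ}. The convergence of the derivative martingale follows the pattern of \cite{LS,DRSV}. Stable convergence of Laplace functionals is a standard tool for supercritical Gaussian chaos \cite{MRV,BH}. Proposition \ref{prop:pair} is a substitute, for a field with no tree structure, for Biggins' $L^p$ estimate for branching random walk martingales \cite{Big}.

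\subsection{A high level description of the proof}

In the time $t=\log k$, each ray $k\mapsto S_k(\theta)$ is a Brownian motion up to a convergent error. We study the Lebesgue measure of the set of high points at time $T=\log n$, in units of $1/n$. There are two main simplifications.

First, we never estimate the probability that two rays both respect a barrier. We impose a straight barrier and follow the Doob martingale of the measure of high points. Its conditional variance over one unit of time is controlled by a single covariance bound. The inequalities of Young and Lenglart then reduce its $4/3$ moment to a computation for one ray. The same argument shows that high points are either very close or far apart, and that $\sB_\infty>0$.

Second, the Szeg\H{o} recurrence is linear over $\R$, so the difference of two solutions is a solution. Optional stopping then shows that the data at time $T-\ell$ can be replaced by locally constant data, even on the rare event that a high point is produced. Since $\ell$ stays fixed as $n\to\infty$, a qualitative diffusion limit suffices to decouple distant arcs.

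Section \ref{sec:arc} states the estimates and derives the theorems from them. Sections \ref{sec:prufer}--\ref{sec:deriv} prove the estimates. In all these sections $\sigma=1$ and $\alpha\in\{0,1\}$. Section \ref{sec:imag} treats $\sigma=i$.

\paragraph{Notation.} Let $\T=\R/2\pi\Z$. We write $|\theta|$ for the distance to $0$ in $\T$, $|A|$ for Lebesgue measure, and $\int w$ for $\int_\T w(\theta)\,d\theta$. \emph{Every real Brownian motion has variance $2t$.} A complex one has independent real and imaginary parts of this kind. Constants $C$ may change from line to line and may depend on $\beta$.

\section{The arc of the proof}\label{sec:arc}

\subsection{A field with Brownian marginals}

Put $t_k=\log(k+1)$ and $k(t)=\lfloor e^t\rfloor-1$. Take a complex Brownian motion $\fW$ and independent Gamma variables $\Gamma_k$ of shape $\beta(k+1)/2$, and realize the coefficients as
\[
\gamma_k=\frac{Z_k}{\sqrt{|Z_k|^2+\Gamma_k}},\qquad Z_k=-\frac{\fW_{t_{k+1}}-\fW_{t_k}}{2\sqrt{t_{k+1}-t_k}} .
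\]
Let $\filt_t$ be generated by $\fW|_{[0,t]}$ and the $\Gamma_k$ with $k<k(t)$. Define
\[
\fZ_t(\theta)=\int_0^te^{i\Psi_{k(r)}(\theta)}d\fW_r,\qquad B_t=\Re(\sigma\fZ_t),\qquad \cE_t=S_{k(t)}-B_t .
\]
The field $B$ is jointly continuous, and each $B_\cdot(\theta)$ is an $(\filt_t)$-Brownian motion.

\begin{lemma}\label{lem:approx}
Almost surely, $\cE_t$ converges uniformly on $\T$ to a continuous function $\cE_\infty$. In particular $\cE_*=\sup_t\|\cE_t\|_\infty<\infty$.
\end{lemma}

By Bernstein's inequality, $|\Phi_k^*|$ is at least half its maximum on an arc of length $1/(k+1)$. Hence
\begin{equation}\label{eq:wide}
\bigl|\{\theta: B_t(\theta)\ge\max B_t-s-2\cE_*\}\bigr|\ge e^{-t},\qquad t\ge0 .
\end{equation}

\begin{proposition}\label{prop:deriv}
Let $U_t=2t-B_t$. Almost surely, $\min_\theta U_t\to\infty$, $\int e^{t-U_t}\to0$, and $U_te^{t-U_t}d\theta$ converges weakly to a finite, nonzero, positive measure $\sZ$.
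\end{proposition}

Since $S_k=2t_k-U_{t_k}+\cE_{t_k}$, these two statements give Theorem \ref{thm:B}, with
\begin{equation}\label{eq:BZ}
\sB_\infty=(2\sqrt2\pi)^{-1}\sZ(e^{\cE_\infty}).
\end{equation}

Let $T=\log n$ and $Y_n=L_n-\cE_T$. Fix a smooth nondecreasing function $\chi$ that vanishes on $[-\infty,0]$, is positive on $(0,\infty)$, and equals $1$ on $[1,\infty)$. For $\lambda>0$ and $h\in C(\T)$, put
\[
\Lambda_n(h)=\lambda n\int\chi(Y_n-h).
\]
The main step is the following limit theorem.

\begin{theorem}\label{thm:laplace}
For each $\lambda>0$ there is $c_\lambda\in[0,\infty]$ such that, for every $h\in C(\T)$ and every bounded $\filt_\infty$-measurable $\eta$,
\[
\E\bigl[\eta\, e^{-\Lambda_n(h)}\bigr]\longrightarrow\E\bigl[\eta\exp(-c_\lambda\sZ(e^{-h}))\bigr].
\]
\end{theorem}

\subsection{First moment estimates}

For $a\in[\frac12,1]$, set
\[
V_t(\theta)=2at-B_t(\theta),\qquad\kappa=1-a^2,\qquad\omega(t)=e^{\kappa t}(1+t)^{-3/2},\qquad\rho(x)=(1+x)e^{-ax}.
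\]
If $b$ is a Brownian motion from $0$ and $H\ge0$ is a functional of the path on $[0,t]$, Girsanov's theorem gives
\begin{equation}\label{eq:girsanov}
e^t\,\E H(V(\theta))=e^{\kappa t}\,\E[e^{ab_t}H(b)].
\end{equation}
The transition density of Brownian motion killed at $0$ is
\[
q_t(x,v)=(4\pi t)^{-1/2}e^{-(x-v)^2/4t}(1-e^{-xv/t}),\qquad x,v\ge0.
\]
It is symmetric, $\int q_t(x,v)\,dv\le1$, and $\int q_t(x,v)v\,dv=x$. Moreover
\begin{equation}\label{eq:q}
t^{3/2}q_t(x,v)\le xv\,e^{-(x-v)^2/4t},\qquad\lim_{t\to\infty}t^{3/2}q_t(x,v)=xv/\sqrt{4\pi}.
\end{equation}
For $x\ge0$ define the semigroup
\[
P_tg(x)=e^t\,\E\bigl[g(x+V_t);\ x+\min\nolimits_{[0,t]}V>0\bigr]=e^{\kappa t}\int_0^\infty q_t(x,v)e^{a(v-x)}g(v)\,dv .
\]
Using \eqref{eq:q} for $t\ge1$ and $\int q_t\le1$ for $t\le1$, we get
\begin{equation}\label{eq:Pbound}
0\le g(v)\le e^{-(a+1/10)v}\quad\Longrightarrow\quad P_tg\le C\omega(t)\rho .
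\end{equation}

Except in Proposition \ref{prop:pair} and Section \ref{sec:deriv}, we take $n\ge3$ and $a=m_n/T$. Then $e^{\kappa T}\le T^{3/2}$ and $e^{\kappa T}\sim T^{3/2}$. By concavity of the logarithm, for $0\le t\le T$,
\begin{equation}\label{eq:omega}
\omega(t)\le1,\qquad\omega(t)\omega(T-t)\le Cd_t^{-3/2},\qquad\text{where }d_t=1+t\wedge(T-t).
\end{equation}
For $1\le t\le T$ and $z\ge1$, introduce the barrier events
\[
\cC_{t,z}(\theta)=\bigl\{V_r(\theta)\ge-z-(r\wedge(t-r))^{1/10}\text{ for all }r\le t\bigr\},\qquad\cG_{t,z}=\bigcap_\theta\cC_{t,z}(\theta).
\]

\begin{lemma}\label{lem:barrier}
With an absolute constant $C$, and for each $\theta$,
\begin{align}
e^t\,\P(\cC_{t,z},\ V_t\in dv)&\le Cz(z+|v|)e^{av}dv,\label{eq:ballot1}\\
e^t\,\P(\cC_{t,z},\ \min\nolimits_{[0,t]}V\le-2z,\ V_t\in dv)&\le Cz^{-2}(1+|v|)e^{av}dv .\label{eq:ballot2}
\end{align}
Moreover $\P(\cG_{t,z})\to1$ as $z\to\infty$, uniformly in $n$ and $t$.
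\end{lemma}

\subsection{The pair inequality}

For a measurable kernel $K:\T\to[0,1]$ and an integer $j\ge0$, write
\[
Q_K(w)=\iint K(\theta-\theta')w(\theta)w(\theta')\,d\theta\, d\theta',\qquad K_j=e^j\int_\T\frac{K(\theta)^2\,d\theta}{1\vee(e^j|\theta|)^2}\le4 .
\]

\begin{proposition}\label{prop:pair}
Let $a\in[\frac12,1]$ and let $r_0\ge0$ be an integer. Let $W_t=W_{r_0}+V_t-V_{r_0}$, where $W_{r_0}\in C(\T)$ is deterministic and positive, and let $\tau(\theta)$ be the first time $t\ge r_0$ with $W_t(\theta)=0$. Let $T'>r_0$, and let $g\ge0$ be continuous, with $g(0)=0$ and $g/\rho$ bounded. Define the martingales
\begin{equation}\label{eq:w}
w_t(\theta)=e^t\,P_{T'-t}g(W_t(\theta))\,\one\{t<\tau(\theta)\},\qquad r_0\le t\le T'.
\end{equation}
Suppose that $|(P_{T'-t}g)'|+|(P_{T'-t}g)''|\le\eps_{\lfloor t\rfloor}\rho$ for $r_0\le t<T'$. Then for each integer $r\ge r_0$ and each $t\in[r,T']$,
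\begin{align*}
\E\Bigl|\int w_t-\int w_r\Bigr|^{4/3}&\le Ce^{r_0}\sum_{r\le j<t}\eps_j^{4/3}\omega(j-r_0),\\
\E\, Q_K(w_t)^{2/3}&\le4\,\E\, Q_K(w_r)^{2/3}+Ce^{r_0}\sum_{r\le j<t}\eps_j^{4/3}\omega(j-r_0)K_j^{1/3},
\end{align*}
where $C$ depends only on $\beta$.
\end{proposition}

Now fix $\lambda$, $h$ and an integer $y\ge3(1+\|h\|_\infty)$. From here on, constants $C$ may depend on $\lambda,h,y$, but never on $n$ or on the parameter $\ell$ below. Take $r_0=0$ and
\[
W_t=y+h+V_t,\qquad\bar g_t=P_t\one_{(0,y+s]},
\]
with $\bar g_t=0$ on $(-\infty,0]$. By \eqref{eq:Pbound}, $\bar g_t\le C\omega(t)\rho$ on $[0,\infty)$. For $T'\le T$, call a nonnegative $g\in C^2(\R)$ \emph{$T'$-admissible} if $g+|g'|+|g''|\le C\bar g_{T-T'}$. For example,
\begin{equation}\label{eq:phi}
\phi(x)=\lambda\chi(x)\chi(y+s-x)\quad\text{is $T$-admissible.}
\end{equation}

\begin{corollary}\label{cor:pair}
If $g$ is $T'$-admissible, then for integers $r\ge0$ and $t\in[r,T']$,
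\begin{gather}
\E\Bigl(\int w_t\Bigr)^{4/3}\le C,\qquad\E\Bigl|\int w_t-\int w_r\Bigr|^{4/3}\le C\sum_{r\le j<t}d_j^{-3/2},\label{eq:LLN}\\
\E\, Q_K(w_t)^{2/3}\le C\Bigl(\int K\Bigr)^{2/3}+C\sum_{0\le j<t}d_j^{-3/2}K_j^{1/3}.\label{eq:Q}
\end{gather}
\end{corollary}

\subsection{The last $\ell$ units of time}\label{sec:last}

Let $\ell$ be an integer. Throughout, $\ell$ is large given $y$, and $n$ is large given $\ell$. Put
\[
n_1=\lfloor ne^{-\ell}\rfloor,\qquad k_1=n_1-1,\qquad T_1=\log n_1,\qquad\delta=\ell/n,\qquad\bar g=\bar g_{T-T_1}.
\]
Given $(\theta,\psi,x)\in\R^3$, run \eqref{eq:Psi} at frequency $\theta$ from $\Psi_{k_1}=\psi$. For this restarted solution, set
\[
\fZ_t=\int_{T_1}^te^{i\Psi_{k(r)}}d\fW_r,\qquad W_t=x+2a(t-T_1)-\Re(\sigma\fZ_t),
\]
and define
\begin{equation}\label{eq:F}
F(\theta,\psi,x)=\lambda\,\chi\bigl(\min\nolimits_{[T_1,T]}W\bigr)\,\chi\bigl(y-W_T+s\log|1-\alpha e^{i\Psi_{n-1}}|\bigr).
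\end{equation}
This random function is independent of $\filt_{T_1}$. It vanishes unless $\min W>0$ and $W_T\le y+s$, so
\begin{equation}\label{eq:EF}
n\,\P(F(\theta,\psi,x)>0)\le n_1\bar g(x).
\end{equation}
On its support $s\log|1-\alpha e^{i\Psi_{n-1}}|\ge-y$. Hence $F$ is a $C$-Lipschitz function of $(\min W,W_T,e^{i\Psi_{n-1}})$.

\begin{lemma}\label{lem:diffusion}
Fix $\ell$ and $m$, and let $n\to\infty$.
\begin{enumerate}
\item[(i)] Let $F_j=F(\theta_j,\psi_j,x_j)$, $j\le m$, with $x_j\in[0,\ell]$. Split the indices into classes $I$ such that angles in different classes are at least $n^{-3/4}$ apart in $\T$. Then $\E\prod_jF_j-\prod_I\E\prod_{j\in I}F_j\to0$, uniformly over all these choices.
\item[(ii)] For fixed $u_1,\dots,u_m$ and $x$, the quantity $\E\prod_jF(u_j/n,0,x)$ converges.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:stable}
There is $c_0=c_0(\beta)>0$ such that, whenever $|\psi-\psi'|\le e^{-\ell/2}$ and $|x-x'|\le e^{-\ell/2}$,
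\[
\E|F(\theta,\psi,x)-F(\theta,\psi',x')|\le Ce^{-(1+c_0)\ell}.
\]
\end{lemma}

\begin{lemma}\label{lem:g}
The function
\[
g_n(x)=\frac n{n_1\ell}\,\E\Bigl[1-\exp\Bigl(-\int_0^\ell F(u/n,0,x)\,du\Bigr)\Bigr]
\]
is $T_1$-admissible, satisfies $g_n\le\lambda\bar g$, and converges pointwise as $n\to\infty$. For all $\theta,\psi,x$,
\[
\Bigl|\frac n\ell\,\E\Bigl[1-\exp\Bigl(-\int_0^\ell F(\theta+u/n,\psi,x)\,du\Bigr)\Bigr]-n_1g_n(x)\Bigr|\le\frac C\ell\,n_1\bar g(x).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:laplace}}\label{sec:proof}

Write $\E_1=\E[\,\cdot\mid\filt_{T_1}]$, and write $\xi\approx\xi'$ if
\[
\lim_{y\to\infty}\limsup_{\ell\to\infty}\limsup_{n\to\infty}\P(|\xi-\xi'|>\eps)=0\quad\text{for every }\eps>0.
\]
Put $z=y/3$. By Lemma \ref{lem:barrier}, the events $\cG_{T_1,z}$ and $\cG_{T,z}$ have probability tending to one in this limit.

Cut $\T$ into $\lceil2\pi\sqrt n\rceil$ equal arcs and delete an end piece of length $n^{-3/4}$ from each. Call the remaining arcs $J$ \emph{blocks}. Set
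\begin{gather*}
A=\Bigl\{\theta\in\bigcup J:\ \tau(\theta)>T_1,\ W_{T_1}(\theta)\le\ell^{2/3}\Bigr\},\\
F(\theta)=F(\theta,\Psi_{k_1}(\theta),W_{T_1}(\theta)),\qquad\mu(d\theta)=n\one_A(\theta)F(\theta)\,d\theta .
\end{gather*}
The set $A$ is $\filt_{T_1}$-measurable. In Steps 1--4, $w_t$ denotes \eqref{eq:w} with $g=\phi$ from \eqref{eq:phi} and $T'=T$. Note that $\mu(d\theta)\le w_T(\theta)\,d\theta$.

\paragraph{Step 1: restriction to $A$.} We first show that
\begin{equation}\label{eq:D}
D:=n_1\int_{A^c}\bar g(W_{T_1})\approx0 .
\end{equation}
In this step $C'$ is a constant that does not depend on $y$. If $\tau(\theta)\le T_1$ then $\min_{[0,T_1]}V(\theta)\le-2z$. By \eqref{eq:ballot2}, the mean contribution of these $\theta$ on $\cG_{T_1,z}$ is at most
\[
\frac{C'}{y^2}\int_0^\infty(y+x)e^{a(x-y)}\bar g(x)\,dx\le\frac{C'}{y^2}\int_0^{y+s}(y+v)e^{a(v-y)}dv\le\frac{C'}y .
\]
Here we used $\int(y+x)q_t(x,v)\,dx\le y+v$. Next, \eqref{eq:q} and \eqref{eq:omega} give, for $x>0$,
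\begin{equation}\label{eq:tails}
n_1\P(\tau>T_1,\ W_{T_1}\in dx)\le Cxe^{ax}dx,\qquad e^{ax}\bar g(x)\le Cxe^{-(x-y-s)_+^2/5\ell}.
\end{equation}
So the mean contribution of $\{\tau>T_1,\ W_{T_1}>\ell^{2/3}\}$ tends to $0$ as $\ell\to\infty$. Finally, $P_{T_1}\bar g=\bar g_T\le C$, so the $\theta$ outside the blocks with $\tau>T_1$ contribute at most $Cn^{-1/4}$ in mean. This proves \eqref{eq:D}. The same bounds give
\begin{equation}\label{eq:A}
\E\, n_1|A|\le Ce^{2\ell^{2/3}},\qquad\E\, n_1\int_A\bar g(W_{T_1})\le C .
\end{equation}

The argument of the second factor $\chi$ in $F(\theta)$ is $Y_n(\theta)-h(\theta)$. Therefore
\[
0\le\Lambda_n(h)-n\int F\le\lambda n\bigl|\{\min\nolimits_{[0,T]}V\le-2z,\ V_T\le s+\|h\|_\infty\}\bigr|.
\]
By \eqref{eq:ballot2}, the right side has mean at most $C'y^{-2}$ on $\cG_{T,z}$. By \eqref{eq:EF}, $\E_1[n\int_{A^c}F]\le\lambda D$. Hence $\Lambda_n(h)\approx\mu(\T)$, and so
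\[
\E_1e^{-\Lambda_n(h)}\approx\E_1e^{-\mu(\T)}.
\]

\paragraph{Step 2: decoupling the blocks.} Expanding the exponential,
\[
\E_1e^{-\mu(\T)}=\sum_{m\ge0}\frac{(-n)^m}{m!}\int_{A^m}\E_1\prod_{j\le m}F(\theta_j)\,d\theta_1\cdots d\theta_m .
\]
The product $\prod_J\E_1e^{-\mu(J)}$ has the same expansion, with the expectation factored over the blocks. By Lemma \ref{lem:diffusion}(i), the two differ by at most $\sum_m\eps_{n,m}(n|A|)^m/m!$, where the $\eps_{n,m}\le\lambda^m$ are deterministic and tend to $0$ as $n\to\infty$. For fixed $\ell$, $n|A|$ is tight by \eqref{eq:A}. Thus
\[
\E_1e^{-\mu(\T)}\approx\prod_J(1-p_J),\qquad p_J=\E_1[1-e^{-\mu(J)}].
\]

\paragraph{Step 3: Poisson approximation.} Take the kernels
\[
K(\theta)=\one\{|\theta|\le n^{-1/2}\},\qquad\widehat K(\theta)=K(\theta)\min(1,|\theta|/\delta).
\]
Then $\widehat K_j\le K_j\le4\min(1,e^{j-T/2})$ and $\widehat K_j\le4e^{T-j}/\ell$. In \eqref{eq:Q}, the terms with $j\le T/2$ therefore contribute $o(1)$ as $n\to\infty$, and
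\[
\E\, Q_K(w_{T_1})^{2/3}\le o(1)+C\ell^{-1/2},\qquad\E\, Q_{\widehat K}(w_T)^{2/3}\le o(1)+C\sum_{i\ge1}i^{-3/2}\min(1,e^i/\ell)^{1/3}.
\]
Both bounds vanish as $n\to\infty$ and then $\ell\to\infty$. Since $p_J\le\int_Jw_{T_1}$,
\[
\Bigl|\prod_J(1-p_J)-e^{-\sum_Jp_J}\Bigr|\le\sum_Jp_J^2\le Q_K(w_{T_1})\approx0 .
\]
We now replace blocks by windows of length $\delta$. Put
\[
\cN=\frac1\delta\int_\T\bigl(1-e^{-\mu([\theta,\theta+\delta])}\bigr)d\theta\le\mu(\T).
\]
A window meets at most one block. The part of $\cN$ that comes from $J$ is the average of $\sum_I(1-e^{-\mu(I\cap J)})$ over the translates of a partition of the line into intervals $I$ of length $\delta$. This sum exceeds $1-e^{-\mu(J)}$ by an amount between $0$ and $\sum_{I\ne I'}\mu(I\cap J)\mu(I'\cap J)$. The partition separates two points at distance $d$ with probability $\min(1,d/\delta)$. Consequently
\[
0\le\cN-\sum_J(1-e^{-\mu(J)})\le\min\Bigl(Q_{\widehat K}(w_T),\int w_T\Bigr)\le Q_{\widehat K}(w_T)^{1/3}\Bigl(\int w_T\Bigr)^{2/3}.
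\]
By Cauchy--Schwarz and \eqref{eq:LLN}, the mean of the right side tends to $0$. So $\sum_Jp_J\approx\E_1\cN$, and we have shown that
\begin{equation}\label{eq:poisson}
\E_1e^{-\Lambda_n(h)}\approx\exp(-\E_1\cN).
\end{equation}

\paragraph{Step 4: flattening the initial condition.} For $u\in[0,\ell]$ write $\theta'=\theta+u/n$, and put
\[
F^\flat(\theta,u)=F(\theta',\Psi_{k_1}(\theta),W_{T_1}(\theta)),\qquad\cN^\flat=\frac n\ell\int_A\Bigl[1-\exp\Bigl(-\int_0^\ell F^\flat(\theta,u)\,du\Bigr)\Bigr]d\theta .
\]
Let $A_u=A\cup(A-u/n)$. Checking the four cases gives
\[
|\one_A(\theta')F(\theta')-\one_A(\theta)F^\flat|\le\one_{A_u}(\theta)|F(\theta')-F^\flat|+\one_{A^c}(\theta')F(\theta')+\one_{A^c}(\theta)F^\flat .
\]
With \eqref{eq:EF}, this yields
\begin{equation}\label{eq:flat}
\E_1|\cN-\cN^\flat|\le2\lambda D+\sup_{u\le\ell}\ n\int_{A_u}\E_1|F(\theta')-F^\flat(\theta,u)|\,d\theta .
\end{equation}
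Call $(\theta,u)$ \emph{flat} if $\Psi_{k_1}$ and $W_{T_1}$ each change by at most $e^{-\ell/2}$ from $\theta$ to $\theta'$. By Lemma \ref{lem:stable}, flat pairs contribute at most $Cn_1|A|e^{-c_0\ell}$ to \eqref{eq:flat}. This is $\approx0$ by \eqref{eq:A}.

We claim that, on $\cG_{T_1,z}\cap\{\cE_*\le\ell^{2/3}\}$ and for large $n$, every pair with $\theta\in A_u$ is flat. On this event $W_{T_1}>0$ everywhere. So for $\theta_0\in A$ we have $|\Phi^*_{k_1}(e^{i\theta_0})|\ge e^{-C\ell^{2/3}}\max|\Phi^*_{k_1}|$. For $|\theta-\theta_0|\le\delta$, Bernstein's inequality gives
\[
\bigl|\Phi^*_{k_1}(e^{i\theta})/\Phi^*_{k_1}(e^{i\theta_0})-1\bigr|\le n_1\delta e^{C\ell^{2/3}}\le e^{-2\ell/3}.
\]
Thus $\log\Phi^*_{k_1}$ stays within $2e^{-2\ell/3}$ of its value at $\theta_0$ on this arc. Also $n_1\delta\le\ell e^{-\ell}$, and by Lemma \ref{lem:approx} the oscillation of $h+\cE_{T_1}$ at scale $\delta$ tends to $0$ as $n\to\infty$. The claim follows.

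Hence $\E_1\cN\approx\E_1\cN^\flat$. Lemma \ref{lem:g}, \eqref{eq:A} and \eqref{eq:D} now give
\begin{equation}\label{eq:intensity}
\E_1\cN\approx n_1\int_Ag_n(W_{T_1})\approx n_1\int g_n(W_{T_1})\one\{\tau>T_1\}.
\end{equation}

\paragraph{Step 5: concentration of the intensity.} Apply \eqref{eq:LLN} with $g=g_n$, $t=T'=T_1$ and $r=\ell$. The sum there is at most $C\ell^{-1/2}$, so
\begin{equation}\label{eq:early}
n_1\int g_n(W_{T_1})\one\{\tau>T_1\}\approx e^\ell\int P_{T_1-\ell}\,g_n(W_\ell)\one\{\tau>\ell\}.
\end{equation}
Let $n\to\infty$. Then $a\to1$ and $e^{\kappa(T_1-\ell)}\sim(T_1-\ell)^{3/2}$. By \eqref{eq:q}, \eqref{eq:tails} and dominated convergence, locally uniformly in $x\ge0$,
\[
P_{T_1-\ell}\,g_n(x)\to e^yc_{\ell,y}\,xe^{-x},\qquad c_{\ell,y}:=\frac{e^{-y}}{\sqrt{4\pi}}\int_0^\infty ve^v\lim_ng_n(v)\,dv .
\]
The constant $c_{\ell,y}$ does not depend on $h$. It is bounded in $\ell$, because $P_{T_1-\ell}\,g_n\le\lambda\bar g_{T-\ell}\le C$. Also $W\to y+h+U$ uniformly on $[0,\ell]\times\T$. The event $\{\inf_{t,\theta}U_t(\theta)>-y/2\}$ has probability tending to $1$ with $y$, and on it the right side of \eqref{eq:early} converges to
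\[
c_{\ell,y}\int(y+h+U_\ell)e^{\ell-U_\ell-h}.
\]
As $\ell\to\infty$, this integral tends to $\sZ(e^{-h})$ by Proposition \ref{prop:deriv}. With \eqref{eq:poisson} and \eqref{eq:intensity}, we conclude that
\begin{equation}\label{eq:final}
\E_1e^{-\Lambda_n(h)}\approx\exp(-c_{\ell,y}\sZ(e^{-h})).
\end{equation}

Put $c_\lambda=\limsup_y\limsup_\ell c_{\ell,y}$. Let $\eta$ be bounded and $\filt_r$-measurable for some finite $r$. The function
\[
\Delta(c)=\limsup_n\bigl|\E[\eta e^{-\Lambda_n(h)}]-\E[\eta\exp(-c\sZ(e^{-h}))]\bigr|
\]
is continuous on $[0,\infty]$, since $0<\sZ(e^{-h})<\infty$. By \eqref{eq:final}, $\lim_y\limsup_\ell\Delta(c_{\ell,y})=0$. Hence $\Delta(c_\lambda)=0$. Approximation in $L^1$ extends this to all bounded $\eta$. \qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:phi}}\label{sec:finish}

Fix $h$ and $\eps>0$. Suppose that $Y_n-h=L_n-\cE_T-h$ has a positive maximum, attained at $\theta_0$. Then $L_n(\theta_0)\ge\max L_n-2\cE_*-2\|h\|_\infty$. The functions $\cE_{\log n}+h$ are equicontinuous. So Bernstein's inequality for \eqref{eq:KN} shows that $Y_n-h>-\eps/2$ on an arc of length $\iota/n$, where $\iota>0$ is random but does not depend on $n$ or $\lambda$. Therefore
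\[
e^{-\Lambda_n(h-\eps)}-e^{-\lambda\iota\chi(\eps/2)}\le\one\{\max(Y_n-h)\le0\}\le e^{-\Lambda_n(h)}.
\]
Apply Theorem \ref{thm:laplace} with $\eta\ge0$. Let $\lambda\to\infty$ along a sequence on which $c_\lambda\to c_*\in[0,\infty]$, and then let $\eps\to0$. This gives
\[
\E\bigl[\eta\,\one\{\max(Y_n-h)\le0\}\bigr]\to\E\bigl[\eta\exp(-c_*\sZ(e^{-h}))\bigr].
\]
As $C(\T)$ is separable, there is a countably valued random function $H$ with $\|H-\cE_\infty\|_\infty\le\eps$. Take $\eta=\one\{H=f\}$ and $h=x-f$, sum over the values $f$, and let $\eps\to0$. Since $L_n=Y_n+\cE_T$, we obtain
\[
\P(\max L_n\le x)\to\E\exp\bigl(-c_*e^{-x}\sZ(e^{\cE_\infty})\bigr).
\]
By \eqref{eq:BZ}, this is \eqref{eq:goal} once we know that $0<c_*<\infty$.

On $\cG_{T,z}$ we have $\max L_n\le z+s+\cE_*$. So $\max L_n$ is tight from above, and $c_*<\infty$.

For positivity, take $h=0$, $y=3$, $\lambda=1$, and let $w$ be built from $\phi$. By \eqref{eq:q}, $\E\int w_T=2\pi P_T\phi(3)$ has a positive limit. By \eqref{eq:LLN} and H\"older's inequality, $\liminf_n\P(\int w_T>0)>0$. On that event $\max S_{n-1}\ge2m_n-s-\cE_*$, and this rules out $c_*=0$ when $\alpha=0$. When $\alpha=1$, we may make $\alpha$ uniform without changing the law of $\max L_n$. Then $|1-\alpha e^{i\Psi_{n-1}}|\ge1$ at the maximizer of $S_{n-1}$ with conditional probability $2/3$, so again $c_*>0$. \qed

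\section{Estimates for the Pr\"ufer phases}\label{sec:prufer}

Consider the error made in one step,
\[
e_k(\psi)=s\log(1-\gamma_ke^{i\psi})-e^{i\psi}(\fW_{t_{k+1}}-\fW_{t_k}).
\]
It is centered, by rotational invariance. Fix $p\ge2$ and let $k$ be large. Then $\|\gamma_k\|_p\le Ck^{-1/2}$ and $\|(1-|\gamma_k|)^{-1}\|_p\le C$. The variable $|Z_k|^2+\Gamma_k$ is Gamma with shape $1+\beta(k+1)/2$, so $s(|Z_k|^2+\Gamma_k)^{-1/2}=2\sqrt{t_{k+1}-t_k}+O(1/k)$ in $L^p$. Expanding the logarithm gives
\begin{equation}\label{eq:ek}
\|e_k(\psi)\|_p+\|e_k'(\psi)\|_p\le C_p/k .
\end{equation}
The variable $s\Re(\sigma\log(1-\gamma_k))$ is centered and bounded above. By \eqref{eq:ek}, its variance is $2/k+O(k^{-3/2})$ and its third absolute moment is $O(k^{-3/2})$. Hence
\begin{equation}\label{eq:mgf}
\E\exp\bigl(s\Re(\sigma\log(1-\gamma_k))\bigr)=1+1/k+O(k^{-3/2}).
\end{equation}
The oscillation of $\fW$ on $[t_k,t_{k+1}]$ is $O(k^{-1/2})$ in $L^4$, so its supremum over $k\ge N$ tends to $0$, almost surely and in $L^4$, as $N\to\infty$. With \eqref{eq:ek} and Doob's inequality, this shows that the restarted solutions of Section \ref{sec:last} satisfy
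\begin{equation}\label{eq:oneray}
\sup_{\theta,\psi}\ \E\sup_{t\ge T_1}\Bigl|s\sum_{k_1\le k<k(t)}\log(1-\gamma_ke^{i\Psi_k})-\fZ_t\Bigr|^2\to0\qquad(n\to\infty).
\end{equation}
Finally, if $\Psi$ and $\Psi'$ solve \eqref{eq:Psi} at frequencies $\theta$ and $\theta'$, their difference satisfies
\begin{equation}\label{eq:Delta}
\Delta_{k+1}=\Delta_k+(\theta-\theta')+\eta_k,\qquad\E[\eta_k\mid\filt_{t_k}]=0,\qquad\E[\eta_k^2\mid\filt_{t_k}]\le C/(k+1),
\end{equation}
because $|\Im\log(1-\zeta)|\le\frac\pi2|\zeta|$ for $|\zeta|<1$.

\begin{proof}[Proof of Lemma \ref{lem:approx}]
It suffices to show that $\sum_ke_k(\Psi_k(\theta))$ converges uniformly. Let $\Delta_k=\Psi_k(\theta)-\Psi_k(\theta')$ for real $\theta,\theta'$. For $k\ge k_0(\beta)$ we have $\|\partial_\psi\log(1-\gamma_ke^{i\psi})\|_2\le Ck^{-1/2}$, and hence $\E[\eta_k^2\mid\filt_{t_k}]\le C\Delta_k^2/k$. Condition throughout on $\filt_{t_{k_0}}$, which makes $\Psi_{k_0}$ a fixed Lipschitz function. Then
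\[
\|\Delta_{k+1}\|_2\le(1+C/k)\|\Delta_k\|_2+|\theta-\theta'|,\qquad\text{so}\qquad\|\Delta_k\|_2\le Lk^{p_0}|\theta-\theta'|,
\]
with $p_0=p_0(\beta)\ge1$ and a finite $L\ge1$. Fix $p>4p_0$. Let $\Sigma_N(\theta)$ be the vector of partial sums $\sum_{k=N}^me_k(\Psi_k(\theta))$, $N\le m<2N$, with the sup norm. For large $N$, Burkholder's inequality and \eqref{eq:ek} give $\E\|\Sigma_N(0)\|^p\le CN^{-p/2}$ and
\[
\E\|\Sigma_N(\theta)-\Sigma_N(\theta')\|^p\le CN^{-p/2}\max_{N\le k<2N}\E\min(1,|\Delta_k|)^p\le CL^2N^{2p_0-p/2}|\theta-\theta'|^2 .
\]
Kolmogorov's criterion for Banach space valued processes \cite[Theorem I.2.1]{RY} gives $\E\sup_\theta\|\Sigma_N(\theta)\|^p\le CL^2N^{2p_0-p/2}$. So $\sup_\theta\|\Sigma_N(\theta)\|$ is almost surely summable over dyadic $N$.
\end{proof}

All decorrelation between angles comes from the next lemma.

\begin{lemma}\label{lem:bracket}
Let $\Psi,\Psi'$ be adapted solutions of \eqref{eq:Psi} for $k\ge k(t)$, at frequencies $\theta,\theta'$. For each $\ell$,
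\[
\E\Bigl[\sup_{t\le t'\le t+\ell}\Bigl|\int_t^{t'}e^{i(\Psi_{k(r)}-\Psi'_{k(r)})}dr\Bigr|^2\Bigm|\filt_t\Bigr]\le\frac{C_\ell}{(e^t|\theta-\theta'|)^2},
\]
where $|\theta-\theta'|$ is the distance in $\T$.
\end{lemma}

\begin{proof}
Let $N=k(t)+1$ and $\xi_k=e^{i\Delta_{k+1}}-e^{i(\theta-\theta')}e^{i\Delta_k}$. For $k\ge N$, \eqref{eq:Delta} shows that the conditional mean and the conditional second moment of $\xi_k$ are both $O(e^{-t})$. There are at most $e^{t+\ell}$ relevant indices, so by Doob's inequality the maximal partial sum of the $\xi_k$ has conditional $L^2$ norm at most $C_\ell$. Now
\[
(1-e^{i(\theta-\theta')})\sum_{k=N}^{m-1}e^{i\Delta_k}=e^{i\Delta_N}-e^{i\Delta_m}+\sum_{k=N}^{m-1}\xi_k .
\]
So the maximal partial sum of the $e^{i\Delta_k}$ has norm at most $C_\ell/|\theta-\theta'|$. Sum by parts against the decreasing weights $t_{k+1}-t_k\le e^{-t}$. The incomplete steps at the two ends of the integral add at most $4e^{-t}$.
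\end{proof}

\section{Barrier estimates}\label{sec:barrier}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
By \eqref{eq:girsanov} and \eqref{eq:omega}, it suffices to prove \eqref{eq:ballot1} and \eqref{eq:ballot2} for the driftless motion $b$, with $e^t$ replaced by $t^{3/2}$ and without the factor $e^{av}$. Let $-m$ be the minimum of $b$ on $[0,t]$, attained at time $r$. The joint density of $(r,m,b_t)$ at $b_t=v>-m$ is a constant times
\[
\frac{m(v+m)}{(r(t-r))^{3/2}}\exp\Bigl(-\frac{m^2}{4r}-\frac{(v+m)^2}{4(t-r)}\Bigr);
\]
see \cite[Section 2.8]{KS}. Put $d=r\wedge(t-r)$. The event in \eqref{eq:ballot2} forces $2z\le m\le z+d^{1/10}$, hence $d\ge z^{10}$ and $m\le2d^{1/10}$. There the density is at most $C(1+|v|)m^2(td)^{-3/2}$. Integrating over $m$ and $r$ gives
\[
C(1+|v|)t^{-3/2}\int_{z^{10}}^\infty d^{3/10-3/2}\,\mathrm dd\le C(1+|v|)t^{-3/2}z^{-2},
\]
which is \eqref{eq:ballot2}. Paths with $m<2z$ contribute $q_t(2z,2z+v)$, so \eqref{eq:ballot1} follows from \eqref{eq:q}.

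For the last claim, let $f(r)=z+(r\wedge(t-r))^{1/10}$, and let $\varsigma$ be the first $r\le t$ with $\min_\theta V_r(\theta)=-f(r)$. Fix $R>0$ and $j\in\{1,2,\dots,\lfloor t\rfloor,t\}$. On $\{\varsigma\in[j-1,j]\}\cap\{s+2\cE_*\le R\}$, the $\filt_\varsigma$-measurable set $\{\theta:V_\varsigma(\theta)\le-f(\varsigma)+R\}$ has measure at least $e^{-j}$, by \eqref{eq:wide}. Given $\filt_\varsigma$, each $\theta$ in this set has probability at least $1/C$ that $V(\theta)$ moves by at most $1$ during $[\varsigma,\varsigma+1]$. In that case $V_r(\theta)\ge-f(r)-2$ for all $r\le j$, and $|V_j(\theta)+f(j)|\le R+2$. Since $f(r)\le f(j)+(r\wedge(j-r))^{1/10}$, the event $\cC_{j,f(j)+2}(\theta)$ then holds. Integrating over $\theta$ and using \eqref{eq:ballot1},
\[
\P(\varsigma\in[j-1,j],\ s+2\cE_*\le R)\le C_Rf(j)^2e^{-f(j)/2}.
\]
The sum over $j$ is at most $C_Re^{-z/4}$. Let $z\to\infty$ and then $R\to\infty$.
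\end{proof}

\section{Proof of the pair inequality}\label{sec:pair}

We use Lenglart's inequality \cite{Len} in the following form. If $X_j,R_j\ge0$ are adapted and integrable, and $\E[X_{j+1}-X_j\mid\filt_j]\le R_j$, then
\begin{equation}\label{eq:lenglart}
\E X_m^{2/3}\le4\,\E Y^{2/3}\le4\,\E X_0^{2/3}+4\sum_{j<m}\E R_j^{2/3},\qquad Y=X_0+\sum_{j<m}R_j .
\end{equation}
Indeed, stopping just before the partial sums of $Y$ exceed $x$ gives $\P(X_m>x)\le\P(Y>x)+\E[Y\wedge x]/x$, and one integrates this against $\frac23x^{-1/3}dx$.

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Let $\bar w_j(\theta)=e^j\rho(W_j(\theta))\one\{j<\tau(\theta)\}$. We first show that, for an integer $j\geq r_0$ and $j<t\le(j+1)\wedge T'$,
\begin{equation}\label{eq:cov}
\bigl|\Cov(w_t(\theta),w_t(\theta')\mid\filt_j)\bigr|\le\frac{C\eps_j^2\,\bar w_j(\theta)\bar w_j(\theta')}{1\vee e^j|\theta-\theta'|}.
\end{equation}
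Since $w$ is continuous and bounded, we may assume that $t<T'$. We may also assume that $\tau(\theta),\tau(\theta')>j$. The function $u(r,x)=P_{T'-r}g(x)$ is smooth on $\{r<T',\,x\ge0\}$ and vanishes at $x=0$. Both $u$ and $\partial_xu$ are annihilated by $\partial_r+\partial_x^2+2a\partial_x+1$. Put $w^{(i)}_r(\theta)=e^r\partial_x^iu(r,W_r(\theta))$. Up to time $\tau(\theta)$, It\^o's formula gives
\[
dw=-w^{(1)}dB(\theta),\qquad dw^{(1)}=-w^{(2)}dB(\theta).
\]
The bracket of $B(\theta)$ and $B(\theta')$, counted from time $j$, is
\[
\Xi_r=2\int_j^r\cos\bigl(\Psi_{k(r')}(\theta)-\Psi_{k(r')}(\theta')\bigr)dr' .
\]
Let $\varsigma=t\wedge\tau(\theta)\wedge\tau(\theta')$. The covariance in \eqref{eq:cov} is the conditional mean of $\int_j^\varsigma w^{(1)}(\theta)w^{(1)}(\theta')\,d\Xi$. Integrating by parts and dropping a martingale, it is also the conditional mean of
\[
w^{(1)}_\varsigma(\theta)w^{(1)}_\varsigma(\theta')\,\Xi_\varsigma-\int_j^\varsigma\Xi\,w^{(2)}(\theta)w^{(2)}(\theta')\,d\Xi .
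\]
Here $|d\Xi_r|\le2\,dr$. For $i=1,2$ and $r\in[j,\varsigma]$,
\[
|w^{(i)}_r(\theta)|\le C\eps_j\bar w_j(\theta)\exp\bigl(2\sup\nolimits_{[j,j+1]}|B(\theta)-B_j(\theta)|\bigr),
\]
and the last factor has bounded moments of every order. By Lemma \ref{lem:bracket}, $\sup_{[j,j+1]}|\Xi|$ has conditional $L^2$ norm at most $C/(1\vee e^j|\theta-\theta'|)$. H\"older's inequality now gives \eqref{eq:cov}.

Let $R_j$ be the integral of the right side of \eqref{eq:cov} against $K(\theta-\theta')\,d\theta\,d\theta'$. By Young's convolution inequality with exponents $2,\frac43,\frac43$,
\[
R_j\le C\eps_j^2\,(e^{-j}K_j)^{1/2}\Bigl(\int\bar w_j^{4/3}\Bigr)^{3/2}.
\]
After raising to the power $2/3$, only a first moment remains. Applying \eqref{eq:Pbound} to $\rho^{4/3}$,
\[
\E R_j^{2/3}\le C\eps_j^{4/3}K_j^{1/3}\,e^{r_0}\int P_{j-r_0}(\rho^{4/3})(W_{r_0})\le Ce^{r_0}\eps_j^{4/3}\omega(j-r_0)K_j^{1/3}.
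\]
Each $w_\cdot(\theta)$ is a martingale, so the conditional mean increment of $Q_K(w_{j\wedge t})$ is at most $R_j$. The same holds for $(\int w_{j\wedge t}-\int w_r)^2$, with $K=1$. Apply \eqref{eq:lenglart} to these two sequences.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pair}]
Let $H(x)=e^{ax}P_{T'-t}g(x)$. Since $\partial_x^2q=\partial_v^2q$ and $g(0)=g'(0)=0$, two integrations by parts give
\[
H''(x)=e^{\kappa(T'-t)}\int_0^\infty q_{T'-t}(x,v)\,(e^{av}g(v))''\,dv .
\]
By admissibility, $|H|+|H''|\le Ce^{ax}\bar g_{T-t}(x)\le C\omega(T-t)(1+x)$. Taylor's formula on $[x,x+1]$ gives the same bound for $|H'|$. So Proposition \ref{prop:pair} applies with $\eps_j=C\omega(T-j)$. By \eqref{eq:omega}, $\eps_j^{4/3}\omega(j)\le Cd_j^{-3/2}$. It remains to note that $w_0\le C$ and $\sum_jd_j^{-3/2}\le C$.
\end{proof}

\section{The restarted recurrence}\label{sec:restart}

\subsection{The diffusion approximation}

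\begin{proof}[Proof of Lemma \ref{lem:diffusion}]
For (i), let the data depend on $n$ in an arbitrary way. It suffices to find, in every subsequence, a further one along which the difference tends to $0$. So assume that $x_j$, $e^{i\psi_j}$ and $e^{i(n-n_1)\theta_j}$ converge, and that each $n_1|\theta_j-\theta_{j'}|$ converges in $[0,\infty]$. Put $j$ and $j'$ in the same \emph{group} if this limit is finite. Each group lies inside one class. After changing the $\theta_j$ by multiples of $2\pi$, we may also assume that $n_1(\theta_j-\theta_{j_0})\to v_j\in\R$, where $j_0$ is the first index in the group of $j$.

Measure time from $T_1$, and consider the processes $\fZ^j$ on $[0,\ell+1]$. Each is a complex Brownian motion, so the vector is tight. The brackets are
\[
\langle\fZ^j,\fZ^{j'}\rangle=0,\qquad d\langle\fZ^j,\overline{\fZ^{j'}}\rangle=4e^{i(\Psi^j-\Psi^{j'})}dt .
\]
Between different groups they tend to $0$, by Lemma \ref{lem:bracket}. By \eqref{eq:oneray}, uniformly in $t$ and in probability,
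\begin{equation}\label{eq:phase}
\Psi^j_{k(T_1+t)}=\psi_j+(\lfloor n_1e^t\rfloor-n_1)\theta_j-\tfrac2s\Im\fZ^j_t+o(1).
\end{equation}
Hence every limit point solves the martingale problem for the system
\[
d\fZ^j_t=\exp\Bigl(i\bigl[\psi_j+v_j(e^t-1)-\tfrac2s\Im\fZ^j_t\bigr]\Bigr)\,d\fW^{[j]}_t,\qquad\fZ^j_0=0,
\]
in which $e^{i\psi_j}$ takes its limiting value and each group $[j]$ has its own independent complex Brownian motion. The coefficients are Lipschitz. So the limit law is unique, and under it the groups are independent. By \eqref{eq:F} and \eqref{eq:phase}, $F_j$ differs by $o(1)$ in probability from a fixed bounded continuous function of $\fZ^j$. This proves (i).

For the data in (ii), all the convergences assumed above hold along the full sequence. So the same argument proves (ii).
\end{proof}

\subsection{Changing the initial condition}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
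We may assume that $x,x'\ge-1$, since otherwise both values of $F$ vanish. For the solution started from $(\psi,x)$, define
\[
\zeta_k=e^{-x/s}e^{-i\Psi_k/2}\prod_{k_1\le j<k}|1-\gamma_je^{i\Psi_j}|,
\]
and define $\zeta'_k$ from $(\psi',x')$ in the same way. Let $\widetilde F$ be given by \eqref{eq:F} with $2a(t-T_1)-s\log|\zeta_{k(t)}|$ in place of $W_t$, and define $\widetilde F'$ likewise. By \eqref{eq:oneray}, $\E|F-\widetilde F|\to0$ uniformly as $n\to\infty$. So it suffices to compare $\widetilde F$ and $\widetilde F'$.

Since $e^{i\Psi_k}=\overline{\zeta_k}/\zeta_k$, the recurrence \eqref{eq:Psi} becomes
\[
\zeta_{k+1}=e^{-i\theta/2}(\zeta_k-\gamma_k\overline{\zeta_k}).
\]
This is linear over $\R$, so $\zeta-\zeta'$ is also a solution. For every solution, rotational invariance makes $|\zeta_k|^s/\nu_k$ a martingale, where $\nu_k=\prod_{k_1\le j<k}\E|1-\gamma_j|^s$. By \eqref{eq:mgf}, $\nu_{n-1}\le Ce^\ell$. Initially, $|\zeta_{k_1}|+|\zeta'_{k_1}|\le C$ and $|\zeta_{k_1}-\zeta'_{k_1}|\le Ce^{-\ell/2}$.

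Let $\varsigma$ be the first $k\ge k_1$ with $|\zeta_k-\zeta'_k|>e^{-\ell/4}|\zeta_k|$, and put $N_k=|\zeta_k|^s+|\zeta'_k|^s$. If $\varsigma\ge n$, then $|\widetilde F-\widetilde F'|\le Ce^{-\ell/4}$ by the Lipschitz property. If $\widetilde F$ or $\widetilde F'$ is nonzero, then $N_{n-1}\ge e^{2\ell}/C$. Therefore
\[
|\widetilde F-\widetilde F'|\le Ce^{-2\ell}N_{n-1}\bigl(e^{-\ell/4}+\one\{\varsigma<n\}\bigr).
\]
We have $\E N_{n-1}\le Ce^\ell$. Also $N_\varsigma\le Ce^{s\ell/4}|\zeta_\varsigma-\zeta'_\varsigma|^s$, so two applications of optional stopping give
\[
\E[N_{n-1};\varsigma<n]=\nu_{n-1}\E[N_\varsigma/\nu_\varsigma;\varsigma<n]\le Ce^\ell e^{s\ell/4}|\zeta_{k_1}-\zeta'_{k_1}|^s\le Ce^{\ell-s\ell/4}.
\]
The lemma follows with $c_0=\min(1,s)/4$.
\end{proof}

\subsection{The contribution of a flat window}

\begin{proof}[Proof of Lemma \ref{lem:g}]
The bound $g_n\le\lambda\bar g$ follows from \eqref{eq:EF}. Convergence follows by expanding the exponential and using Lemma \ref{lem:diffusion}(ii).

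As a function of $x$, $F$ has the form $\lambda\chi(x+m)\chi(m'-x)$. Hence $F+|\partial_xF|+|\partial_x^2F|\le C\one\{F>0\}$. A nonnegative function with bounded second derivative also satisfies $(\partial_xF)^2\le CF$. Let
\[
I(x)=\int_0^\ell F(u/n,0,x)\,du,\qquad\Theta=\bigl|\{u\in[0,\ell]:F(u/n,0,x)>0\}\bigr|.
\]
Then $I+|I'|+|I''|\le C\Theta$, and $(I')^2\le CI\Theta$ by Cauchy--Schwarz. So $1-e^{-I}$ and its first two derivatives are bounded by $C\Theta$. By \eqref{eq:EF}, $n\E\Theta\le\ell n_1\bar g(x)$, which proves admissibility.

For the last claim, choose $u_0\in[0,4\pi]$ such that $\theta_0=\theta-u_0/n$ satisfies $\psi+(n-n_1)\theta_0\in2\pi\Z$. Multiplying the increments of $\fW$ on $[t_k,t_{k+1}]$ by $e^{i\psi+i(k-k_1)\theta_0}$, for $k\ge k_1$, preserves the law of the noise. It follows that the processes $u\mapsto F(\theta+u/n,\psi,x)$ and $u\mapsto F((u+u_0)/n,0,x)$ have the same law. The intervals $[u_0,u_0+\ell]$ and $[0,\ell]$ differ by a set of measure at most $8\pi$, and \eqref{eq:EF} gives the stated bound.
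\end{proof}

\section{Convergence of the derivative martingale}\label{sec:deriv}

\begin{proof}[Proof of Proposition \ref{prop:deriv}]
Take $a=1$, so that $V=U$ and $\kappa=0$. The positive continuous martingale $\mathscr M_t=\int e^{t-U_t}$ converges. By \eqref{eq:wide},
\[
e^{-\min_\theta U_t}\le e^{s+2\cE_*}\mathscr M_t .
\]
So the events $\Omega_y=\{\inf_{t,\theta}U_t(\theta)>-y\}$ exhaust the probability space. By \eqref{eq:girsanov},
\[
\E[\mathscr M_t;\Omega_y]\le2\pi\,\P(\min\nolimits_{[0,t]}b>-y)\to0 .
\]
Hence $\mathscr M_t\to0$ and $\min_\theta U_t\to\infty$ almost surely.

The function $g(x)=xe^{-x}$ satisfies $P_tg=g$. So for continuous $f\ge0$,
\[
\int f\,(y+U_t)e^{t-U_t}\one\{\min\nolimits_{[0,t]}U>-y\}
\]
is a nonnegative martingale. On $\Omega_y$ it differs from $\int fU_te^{t-U_t}$ by $O(\mathscr M_t)$. The measures $U_te^{t-U_t}d\theta$ are eventually positive, so using a countable dense set of functions $f$ gives their weak convergence to a finite measure $\sZ$.

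To see that $\sZ\ne0$, apply Proposition \ref{prop:pair} with this $g$, with $r_0=r$, $W_r=1$ and $\eps_j=3$. Then $W_t=1+U_t-U_r$ and $w_t=e^tg(W_t)\one\{t<\tau\}$, and
\[
\E\Bigl|\int w_t-2\pi e^{r-1}\Bigr|^{4/3}\le Ce^r\qquad\text{for all }t\ge r.
\]
By Fatou's lemma, $\P(\int w_t\to0)\le Ce^{-r/3}$. But $U_r$ is a bounded function of $\theta$, so $\sZ=0$ implies $\int w_t\to0$. Let $r\to\infty$.
\end{proof}

\section{The imaginary part}\label{sec:imag}

Now let $\sigma=i$ and $\alpha=0$, so that $S_k(\theta)=\frac s2(\Psi_k(\theta)-(k+1)\theta)$. The assumption $\sigma=1$ was used only through Bernstein's inequality and in the proof of Lemma \ref{lem:stable}. Monotonicity replaces it in both places. The map $\psi\mapsto\psi-2\Im\log(1-\gamma e^{i\psi})$ has derivative $(1-|\gamma|^2)/|1-\gamma e^{i\psi}|^2>0$. So $\Psi_k$ increases with $\theta$ and with the initial phase. In particular
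\begin{equation}\label{eq:onesided}
S_k(\theta+d)\ge S_k(\theta)-\tfrac s2(k+1)d,\qquad d\ge0 .
\end{equation}
This gives \eqref{eq:wide}, and it gives the arc of length $\iota/n$ in Section \ref{sec:finish}. Two points remain.

\paragraph{Lemma \ref{lem:stable}.} Assume that $\psi\le\psi'$ and $x,x'\ge-1$. Put
\[
\xi_k=\exp\bigl(\tfrac s2(\Psi_k-\psi-(k-k_1)\theta)\bigr),\qquad\xi'_k=\xi_k\exp\bigl(\tfrac s2(\Psi'_k-\Psi_k)\bigr)\ge\xi_k .
\]
Let $\nu_k$ be the product of the expectations \eqref{eq:mgf} over $k_1\le j<k$. Then $\xi_k/\nu_k$ and $\xi'_k/\nu_k$ are martingales. Their difference is a nonnegative martingale that starts below $Ce^{-\ell/2}$. By \eqref{eq:oneray}, the two heights $W_t$ may be replaced by
\[
x+2a(t-T_1)-\log\xi_{k(t)}\qquad\text{and}\qquad x'+\tfrac s2(\psi'-\psi)+2a(t-T_1)-\log\xi'_{k(t)}.
\]
Repeat the last paragraph of the proof of the lemma with $N_k=\xi_k+\xi_k'$, and with $\varsigma$ the first $k$ such that $\xi_k'-\xi_k>e^{-\ell/4}\xi_k$. Now $N_\varsigma\le3e^{\ell/4}(\xi'_\varsigma-\xi_\varsigma)$, and we obtain the lemma with $c_0=1/4$.

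\paragraph{Step 4 of Section \ref{sec:proof}.} Some pairs may fail to be flat. Since $\bar g\le C$, \eqref{eq:EF} bounds their contribution to \eqref{eq:flat} by $Cn_1\sup_u|A_u'|$, where $A_u'$ is the set of $\theta\in A_u$ for which $(\theta,u)$ is not flat. Work on $\cG_{T_1,z}\cap\{\cE_*\le\ell^{2/3}\}$. For large $n$, a pair is flat as soon as $\Psi_{k_1}(\theta')-\Psi_{k_1}(\theta)\le e^{-2\ell/3}$.

Cut $\T$ into $n_1$ equal arcs. For an arc $I$ that meets $A$, let $[\theta_-,\theta_+]$ be the closed convex hull of $A\cap I$. At both endpoints $0\le W_{T_1}\le\ell^{2/3}$, so $\Psi_{k_1}(\theta_+)-\Psi_{k_1}(\theta_-)\le C\ell^{2/3}$. By monotonicity, the integral of $\Psi_{k_1}(\theta')-\Psi_{k_1}(\theta)$ over the $\theta$ with $[\theta,\theta']\subset[\theta_-,\theta_+]$ is at most $C\delta\ell^{2/3}$. The other $\theta$ with $\theta$ or $\theta'$ in $A\cap I$ have measure at most $2\delta$. By Markov's inequality, $I$ contributes at most
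\[
2\delta+C\delta\ell^{2/3}e^{2\ell/3}\le e^{-\ell/4}/n_1
\]
to $|A_u'|$. By \eqref{eq:onesided}, $W_{T_1}\le C\ell^{2/3}$ on the whole arc that follows $I$. So at most $n_1|\{W_{T_1}\le C\ell^{2/3}\}|$ arcs meet $A$. By \eqref{eq:ballot1}, this number has mean at most $e^{C\ell^{2/3}}$ on $\cG_{T_1,z}$. Hence $n_1\sup_u|A_u'|\approx0$.

The rest of the argument is unchanged, and this completes the proofs of Theorems \ref{thm:B} and \ref{thm:phi}.

\begin{thebibliography}{99}\small
\bibitem{ABB} L.-P. Arguin, D. Belius and P. Bourgade. Maximum of the characteristic polynomial of random unitary matrices. \emph{Comm. Math. Phys.} 349 (2017).
\bibitem{BH} F. Bertacco and M. Hairer. How does the supercritical GMC converge? arXiv:2504.06956.
\bibitem{Big} J. D. Biggins. Uniform convergence of martingales in the branching random walk. \emph{Ann. Probab.} 20 (1992).
\bibitem{Bra} M. Bramson. Maximal displacement of branching Brownian motion. \emph{Comm. Pure Appl. Math.} 31 (1978).
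\bibitem{BDZ} M. Bramson, J. Ding and O. Zeitouni. Convergence in law of the maximum of nonlattice branching random walk. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016).
\bibitem{CMN} R. Chhaibi, T. Madaule and J. Najnudel. On the maximum of the C$\beta$E field. \emph{Duke Math. J.} 167 (2018).
\bibitem{DRSV} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas. Critical Gaussian multiplicative chaos: convergence of the derivative martingale. \emph{Ann. Probab.} 42 (2014).
\bibitem{FHK} Y. V. Fyodorov, G. A. Hiary and J. P. Keating. Freezing transition, characteristic polynomials of random matrices, and the Riemann zeta function. \emph{Phys. Rev. Lett.} 108 (2012).
\bibitem{KS} I. Karatzas and S. Shreve. \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.
\bibitem{KN} R. Killip and I. Nenciu. Matrix models for circular ensembles. \emph{Int. Math. Res. Not.} (2004).
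\bibitem{KSt} R. Killip and M. Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. \emph{Duke Math. J.} 146 (2009).
\bibitem{LS} S. Lalley and T. Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15 (1987).
\bibitem{LNPZ} G. Lambert, J. Najnudel, E. Paquette and O. Zeitouni. The mass of the critical C$\beta$E chaos. arXiv:2611.38764.
\bibitem{Len} E. Lenglart. Relation de domination entre deux processus. \emph{Ann. Inst. H. Poincar\'e B} 13 (1977).
\bibitem{MRV} T. Madaule, R. Rhodes and V. Vargas. Glassy phase and freezing of log-correlated Gaussian potentials. \emph{Ann. Appl. Probab.} 26 (2016).
\bibitem{PZ18} E. Paquette and O. Zeitouni. The maximum of the CUE field. \emph{Int. Math. Res. Not.} (2018).
\bibitem{PZ} E. Paquette and O. Zeitouni. The extremal landscape for the C$\beta$E ensemble. \emph{Forum Math. Sigma} 13 (2025).
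\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.
\bibitem{VV} B. Valk\'o and B. Vir\'ag. Continuum limits of random matrices and the Brownian carousel. \emph{Invent. Math.} 177 (2009).
\end{thebibliography}

\end{document}
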